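\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A Short Construction of $\varepsilon$-Optimal Dividend and Investment Strategies under Renewal Risk Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Bai and Ma on dividends and investment in the Sparre Andersen model: the value function has smooth uniform approximations whose Hamiltonian-maximizing feedbacks give strongly well-posed closed-loop systems and are $\e$-optimal, uniformly in the initial state. We use a new auxiliary equation, which has no boundary and reduces to standard Bellman equations in one space variable. A shift of its solution is almost a supersolution of the HJB equation, and adding a small arctangent gives almost a subsolution. It\^o's formula then yields convergence and $\e$-optimality together. The proof uses no viscosity solutions, dynamic programming principle, or Krylov occupation estimate. The claim distribution is arbitrary, and the claim intensity need only be integrable.
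\end{abstract}

\noindent{\bf Keywords.} Optimal dividends, Sparre Andersen model, Hamilton--Jacobi--Bellman equation, feedback strategy, pathwise uniqueness.

\smallskip
\noindent{\it 2020 AMS Mathematics subject classification:} 93E20, 91G05, 60H10, 35K55.

\section{Introduction}

In this paper we consider an insurer who pays dividends and invests in one stock, while claims arrive according to a renewal process. If a fraction $\gamma_t\in[0,1]$ of the surplus is held in the stock and dividends are paid at rate $a_t\in[0,M]$, the surplus satisfies
\begin{equation}\label{X}
dX_t=(p+r_{\gamma_t}X_t-a_t)\,dt+\sigma\gamma_tX_t\,dB_t-dQ_t,\qquad r_\gamma:=r+(\mu-r)\gamma .
\end{equation}
Here $p$ is the premium rate, $r$ is the interest rate, $\mu$ and $\sigma$ are the drift and volatility of the stock, and $Q$ is the cumulative claim process. The insurer maximizes the expected discounted dividends paid before ruin and before a horizon $T$.

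For Poisson arrivals, an infinite-horizon problem of this kind was studied by Azcue and Muler \cite{AM}. For renewal arrivals, constant barriers need not be optimal \cite{AH}, and the time $W$ since the last claim has to be added to the state. Bai, Ma and Xing \cite{BMX} identified the resulting value function $V(s,x,w)$ as the unique constrained viscosity solution of a degenerate, nonlocal HJB equation. For the related problem with unrestricted dividends, see \cite{TBG} and the recent barrier results of \cite{Mi}.

If $V$ were smooth, maximizing the Hamiltonian would give a candidate optimal feedback. For $\mu>r$ and a smooth function $v$ with $v_x>0$, the maximizer is
\begin{equation}\label{fb}
\Gamma=\frac{(\mu-r)v_x}{\max\{(\mu-r)v_x,\,-\sigma^2xv_{xx}\}},\qquad
\Xi=M\one_{\{v_x<1\}}+p\one_{\{v_x=1\}} .
\end{equation}
Thus $\Gamma$ is the ratio $-(\mu-r)v_x/(\sigma^2xv_{xx})$ when this lies in $(0,1]$, and is $1$ otherwise. There are two obstacles: $V$ is not known to be smooth, and $\Xi$ is discontinuous. The main result of Bai and Ma \cite[Theorems 4.5, 6.3 and 7.1]{BM} is that one can choose smooth functions $V^k$, converging uniformly to $V$, for which the feedbacks \eqref{fb} give unique strong solutions up to ruin, with payoffs converging uniformly to $V$.

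Their proof, the only one we know, adds viscosity in both $x$ and $w$ and prescribes specially built boundary data on an enlarged domain. It proceeds through Perron's method, a comparison theorem for nonlocal viscosity solutions, interior regularity, and two passages to the limit which rely on \cite{BMX}. The closed-loop system is then solved by transition density bounds, a Krylov estimate, and monotone approximation of the drift.

Our purpose is to prove this result directly. The proof rests on three observations.

First, no viscosity in $w$ is needed, because $t-W_t$ is constant between claims. We also remove the boundary, by working on the whole $x$-axis and switching dividends off near $x=0$. After a small time delay is put into the claim term, the equation can be solved backwards in finitely many steps. Each step consists of local equations in one space variable.

Second, the equation controls its own artificial viscosity, which is of size $\delta^4u_{xx}$. Testing it with the control ``invest everything, pay nothing'' gives, in effect, $(x^2+\delta^4)u_{xx}\le C$. The viscosity term is therefore at most $C\delta^4/(x^2+\delta^4)$, and the integral of this bound is $O(\delta^2)$. Since premiums push the surplus away from $0$ at speed $p$, we can absorb the term by adding a primitive of the bound to $u$. The same correction makes $v_x>1$ near $0$, so that the feedback never causes ruin through dividends.

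Third, a small shift and average of $u$ is almost a supersolution. It\^o's formula then gives $v-\e\le J\le V\le v+\e$, where $J$ is the payoff of the feedback. No separate convergence theory is required.

The result is Theorem \ref{main}. Its conclusions are those of \cite{BM}, with the same feedback formula. The approximating functions come from our auxiliary equation, and we assert nothing about the solutions of the one in \cite{BM}. We dispense with the boundary function and the density condition of \cite[Assumptions 3.1 and 5.2]{BM}, and with continuity of the claim distribution. We also cover $\mu\le r$, where the formula for $\Gamma$ must be replaced.

Several ingredients are borrowed. Obtaining $\e$-optimal Markov strategies from a regularized Bellman equation goes back to Krylov \cite[Chapter 5]{K80}, and the shift-and-average step is a form of his shaking of coefficients \cite{K00}. The backward iteration is the method of steps for delay equations. A transported variable is also treated as a parameter in parabolic estimates in \cite{BBP}, for a different, semilinear problem. Strong solvability with measurable drift goes back to Zvonkin \cite{Zv}, and our proof of it is the local time argument of Le Gall \cite{LG} (see \cite[Chapter IX, \S3]{RY}). Beyond standard stochastic calculus we quote two classical theorems: the solvability of local, uniformly parabolic Bellman equations, and the Yamada--Watanabe theorem. No result of \cite{BM} or \cite{BMX} is used.

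Section 2 sets up the problem. We solve the auxiliary equation in Section 3, and use it to bound $V$ from above in Section 4. Section 5 constructs the strategy and states the main theorem, whose two parts are proved in Sections 6 and 7. The Appendix supplies the investment rule for $\mu\le r$.

\section{Preliminaries}

The following standing assumption is implied by that of \cite{BM}.

\begin{assum}\label{A}
{\rm(a)} The constants $T,p,r,\mu,\sigma,c$ are positive, and $M\ge p$.

{\rm(b)} The waiting times between claims are i.i.d., with survival function $\exp\{-\int_0^t\lambda\}$, where $\lambda\ge0$ and $\int_0^T\lambda<\infty$.

{\rm(c)} The claim sizes $U_i$ are positive and i.i.d., with law $G$. The waiting times, the claim sizes and the Brownian motion $B$ are independent.
\end{assum}

\noindent{\bf The control problem.}
Let $D:=\{(s,x,w):0\le w\le s\le T,\ x\ge0\}$. Starting from $(s,x,w)\in D$ means that $X_s=x$, $W_s=w$, and the current waiting time is conditioned on having lasted for time $w$. The age $W$ grows at unit speed and is reset to $0$ at each claim. We use the augmented filtration of $(B,Q,W)$, in which the claims have compensator $\lambda(W_{t-})\,dt\,G(dz)$.

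A strategy $\pi=(\gamma,a)$ is admissible if it is progressively measurable with values in $[0,1]\times[0,M]$. With $X$ given by \eqref{X} and $\tau:=\inf\{t\in[s,T]:X_t<0\}$, where $\inf\emptyset=\infty$, put
\[
J(s,x,w;\pi):=\E\int_s^{\tau\wedge T}e^{-c(t-s)}a_t\,dt,\qquad V(s,x,w):=\sup_\pi J(s,x,w;\pi).
\]
Let $N$ be the undelayed renewal counting process, so that $\E N_T<\infty$. The claim process renews at its first jump. Hence, for every initial state, the number and the total size of the claims in $(s,T]$ are stochastically dominated by $1+N_T$ and $\bar Q:=\sum_{i=1}^{1+N_T}U_i$, respectively.

\medskip
\noindent{\bf The Hamiltonian and It\^o's formula.}
Write $m:=\max\{r,\mu\}$, and let $\cD=\partial_t+\partial_w$ denote the derivative in the direction $(1,0,1)$. Define
\[
H(x,P,A;\gamma,a):=\tfrac12\sigma^2\gamma^2x^2A+(p+r_\gamma x-a)P+a,\qquad
I\phi(t,x):=\int_{[0,x]}\phi(t,x-z,0)\,G(dz),
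\]
with $I\phi=0$ for $x<0$. A richer insurer can hold the same amount of stock as a poorer one and earn interest on the rest. In terms of $H$, this says that
\begin{equation}\label{rich}
H(x,P,A;\gamma,a)\le H(y,P,A;\gamma x/y,a)\qquad\text{if } 0\le x\le y,\ P\ge0,
\end{equation}
where $0/0:=1$. Indeed, the two sides differ by $r(y-x)P$.

We fix a smooth function $\tl\ge0$ on $\R$, bounded together with all its derivatives, and put
\[
e_\lambda:=M(T+1)(2+\E N_T)\int_0^T|\lambda-\tl| .
\]
This number can be made arbitrarily small by the choice of $\tl$. We work with the operators
\[
\sL^{\gamma,a}\phi:=\cD\phi+H(x,\phi_x,\phi_{xx};\gamma,a)-(c+\tl(w))\phi+\tl(w)I\phi .
\]
When $\tl=\lambda$, the HJB equation reads $\max_{\gamma,a}\sL^{\gamma,a}V=0$.

\begin{lem}\label{ito}
Let $\phi,\cD\phi,\phi_x,\phi_{xx}$ be continuous on $[0,T]\times\R^2$, with $0\le\phi\le M(T+1)$ on $D$. For an admissible $\pi$ and a stopping time $\theta\in[s,\tau\wedge T]$, put
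\[
R:=\E\Big[\int_s^\theta e^{-c(t-s)}a_t\,dt+e^{-c(\theta-s)}\phi(\theta,X_\theta,W_\theta)\one_{\{X_\theta\ge0\}}\Big]-\phi(s,x,w).
\]
Let $\eta\ge0$. If $\sL^{\pi_t}\phi(t,X_t,W_t)\le\eta$ on $[s,\theta)$, then $R\le\eta T+e_\lambda$. If instead $\sL^{\pi_t}\phi(t,X_t,W_t)\ge-\eta$ there, then $R\ge-\eta T-e_\lambda$.
\end{lem}

\begin{proof}
By stopping when $X$ reaches a high level and using bounded convergence, we may assume that $X$ is bounded before $\theta$. Between claims $t-W_t$ is constant, so It\^o's formula involves $t$ and $w$ only through $\cD\phi$. Compensating the jumps, we obtain
\[
R=\E\int_s^\theta e^{-c(t-s)}\big[\sL^{\pi_t}\phi+(\lambda-\tl)(I\phi-\phi)\big](t,X_t,W_t)\,dt .
\]
The claims divide $[s,T]$ into intervals whose expected number is at most $2+\E N_T$. On each of them $W$ runs at unit speed through a subinterval of $[0,T]$. Since $|I\phi-\phi|\le M(T+1)$, the second term contributes at most $e_\lambda$ in absolute value.
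\end{proof}

From now on $\delta$ is a parameter with $0<\delta\le\min\{1/4,\,p/(2m)\}$. Constants $C$ may depend on the model and on $\tl$, but never on $\delta$, the state, or the strategy.

\section{An Auxiliary Equation}

Put $S:=T+\delta$. Let $\rho_1$ be a fixed smooth probability density supported in $[1,2]$, and set $\rho(\zeta):=\delta^{-1}\rho_1(\zeta/\delta)$ and $\psi(x):=\int_{-\infty}^x\rho$. Thus $\psi$ increases from $0$ on $(-\infty,\delta]$ to $1$ on $[2\delta,\infty)$. Choose a smooth nondecreasing function $\beta$, bounded together with all its derivatives, such that
\[
\beta\ge-\delta\ \text{ on }\R,\qquad \beta(x)=x\ \text{ on }[0,1+1/\delta],\qquad \beta(x)\le x\ \text{ on }[0,\infty).
\]
The truncated Hamiltonian and the delayed claim term are
\begin{align*}
H_\delta(x,P,A)&:=\max_{\gamma\in[0,1],\,a\in[0,M]}H(\beta(x),P,A;\gamma,\psi(x)a),\\
I_\delta u(t,x)&:=\iint Iu(t+\zeta',x-\zeta)\rho(\zeta')\rho(\zeta)\,d\zeta'd\zeta .
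\end{align*}
Our auxiliary equation, posed on $[0,S)\times\R^2$ with $u=0$ for $t\ge S$, is
\begin{equation}\label{aux}
\cD u+\tfrac12\sigma^2\delta^4u_{xx}+H_\delta(x,u_x,u_{xx})-(c+\tl(w))u+\tl(w)I_\delta u=0 .
\end{equation}

Let $\sC$ be the class of functions $g$ on $[0,\infty)\times\R$ which vanish for $t\ge S$, are nondecreasing in $x$, and satisfy $0\le g(t,x)-g(t+h,x)\le Mh$ for $h\ge0$. Such functions obey $0\le g\le M(S-t)^+$. If $u(\cdot,\cdot,0)\in\sC$, then $Iu$ and $I_\delta u$ belong to $\sC$, the latter is smooth with bounded derivatives, and
\begin{equation}\label{Id}
Iu(t,x-2\delta)-2M\delta\le I_\delta u(t,x)\le Iu(t,x).
\end{equation}

We shall use the one-dimensional case of the following classical result; see \cite[Section 6.4]{K87}, and also \cite[Section IV.4]{FS}.

\begin{thm}[Krylov]\label{kry}
Let $A^\alpha,b^\alpha,k^\alpha,f^\alpha$ be functions on $[0,S]\times\R$ which depend continuously on a parameter $\alpha$ in a compact set. Suppose that they and their derivatives in $(t,x)$ up to order two are continuous and bounded by $K$, and that $A^\alpha\ge1/K$, $k^\alpha\ge0$. Then
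\[
u_t+\max_\alpha\{A^\alpha u_{xx}+b^\alpha u_x-k^\alpha u+f^\alpha\}=0,\qquad u(S,\cdot)=0,
\]
has a bounded continuous solution which is $C^{1,2}$ on $[0,S)\times\R$. For each $S'<S$, the functions $u,u_t,u_x,u_{xx}$ are bounded and H\"older continuous on $[0,S']\times\R$, with bounds and exponent depending only on $K,S,S'$.
\end{thm}

All estimates uniform in $\delta$ will come from the weak maximum principle.

\begin{lem}\label{mp}
Let $\mathcal O$ be $\R$ or a closed half-plane. Let $Z$ be bounded and continuous on $[t_0,t_1]\times\mathcal O$. Suppose that on $[t_0,t_1)\times\operatorname{int}\mathcal O$ it is $C^{1,2}$ and satisfies
\[
Z_t+\sum\nolimits_i(A_iZ_{x_ix_i}+b_iZ_{x_i})-kZ\ge0,
\]
where $A_i\ge0$, $b_i$ and $k\ge0$ are arbitrary bounded functions. If $Z\le0$ for $t=t_1$ and on $\partial\mathcal O$, then $Z\le0$.
\end{lem}

\begin{proof}
For large $n$ and any $\eta>0$, the function $Z-\eta e^{-nt}(1+|x|^2)$ satisfies the inequality strictly and tends to $-\infty$ as $|x|\to\infty$. It cannot have a positive maximum, so it is nonpositive. Let $\eta\downarrow0$.
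\end{proof}

In particular, bounded classical subsolutions and supersolutions of the equation in Theorem \ref{kry} can be compared. One applies the lemma to their difference, using at each point a control which is maximizing for the subsolution.

\begin{thm}\label{exist}
Equation \eqref{aux} has a solution $u$ with the following properties.

{\rm(i)} $u(\cdot,\cdot,w)\in\sC$ for every $w$, and $|\cD u|\le C$.

{\rm(ii)} $u,\cD u,u_x,u_{xx}$ are bounded and uniformly continuous on $[0,T+\delta/2]\times\R^2$.
\end{thm}

\begin{proof}
We first replace $I_\delta u$ by a given smooth $g\in\sC$ with bounded derivatives. On the line $t-w=\ell$ the equation becomes
\begin{equation}\label{loc}
u^\ell_t+\tfrac12\sigma^2\delta^4u^\ell_{xx}+H_\delta(x,u^\ell_x,u^\ell_{xx})-(c+\tl(t-\ell))u^\ell+\tl(t-\ell)g=0,\qquad u^\ell(S,\cdot)=0 .
\end{equation}
Theorem \ref{kry} solves \eqref{loc}, with $K$ independent of $\ell\in\R$. Put $u(t,x,w):=u^{t-w}(t,x)$ for $t\le S$, and $u:=0$ afterwards. We make four comparisons.

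\smallskip
(a) The function $0$ is a subsolution of \eqref{loc} and $M(S-t)$ is a supersolution. Hence $0\le u^\ell\le M(S-t)$.

\smallskip
(b) On $[0,S-h]$, the function $\hat u(t,x):=u^{\ell+h}(t+h,x)$ solves the equation in \eqref{loc} with $g(t+h,x)$ in place of $g(t,x)$. Since $g\in\sC$, it is a subsolution of \eqref{loc}, and $\hat u+Mh$ is a supersolution. By (a) these two functions enclose $u^\ell$ at time $S-h$. Therefore $0\le u(t,x,w)-u(t+h,x,w)\le Mh$.

\smallskip
(c) Since $|g-u^{\ell'}|\le MS$, the functions $u^{\ell'}\pm\|\tl'\|_\infty MS|\ell-\ell'|(S-t)$ are a supersolution and a subsolution of \eqref{loc}. Hence $|u^\ell-u^{\ell'}|\le C|\ell-\ell'|$.

\smallskip
(d) For $x\le y$ let $Z(t,x,y):=u^\ell(t,x)-u^\ell(t,y)$. Take a control $(\gamma,a)$ which is maximizing at $(t,x)$, and use it also at $(t,y)$. Subtracting, we obtain an inequality as in Lemma \ref{mp}, with right-hand side
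\[
a(\psi(y)-\psi(x))+\tl(t-\ell)(g(t,y)-g(t,x))\ge0 .
\]
As $Z=0$ for $x=y$ and for $t=S$, we get $Z\le0$. Thus $u$ is nondecreasing in $x$.

\smallskip
These four facts give (i). The derivatives $u^\ell_t,u^\ell_x,u^\ell_{xx}$ satisfy H\"older bounds on $[0,T+\delta/2]\times\R$ which are uniform in $\ell$. By (c) and interpolation, they depend uniformly continuously on $\ell$ in the supremum norm. This gives (ii).

Now let $u_0:=0$, and let $u_{n+1}$ be the function just constructed from $g=I_\delta u_n$. The value of $I_\delta u_n$ at time $t$ involves $u_n$ only at times $\ge t+\delta$. By induction and comparison, $u_{n+1}=u_n$ for $t\ge S-n\delta$. Once $n\ge S/\delta$, the function $u:=u_{n+1}=u_n$ solves \eqref{aux}.
\end{proof}

\section{Uniform Estimates and an Upper Bound for $V$}

We keep the solution $u$ of Theorem \ref{exist}. The bounds on its $x$-derivatives can be read off from the equation.

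\begin{lem}\label{est}
There is a constant $C_0$, independent of $\delta$, such that on $[0,T]\times\R^2$
\[
0\le u_x\le 2C_0/p,\qquad \tfrac12\sigma^2(\beta(x)^2+\delta^4)\,u_{xx}\le C_0 .
\]
\end{lem}

\begin{proof}
We know that $u_x\ge0$, $I_\delta u\ge0$ and $p+r_\gamma\beta\ge p/2$. Using the control $(\gamma,0)$ in \eqref{aux}, and then Theorem \ref{exist}(i), we find
\[
\tfrac12\sigma^2(\gamma^2\beta^2+\delta^4)u_{xx}+\tfrac p2u_x\le-\cD u+(c+\tl)u\le C_0 .
\]
The choice $\gamma=1$ gives the second assertion. The choice $\gamma=0$ shows that $e^{px/(\sigma^2\delta^4)}(u_x-2C_0/p)$ is nonincreasing in $x$. This function tends to $0$ as $x\to-\infty$, because $u_x$ is bounded. Hence it is nonpositive.
\end{proof}

\begin{prop}\label{upper}
On $D$ we have $V\le u+e_\lambda+o(1)$ as $\delta\to0$, uniformly in the state.
\end{prop}

\begin{proof}
Define
\[
\bar u(t,x,w):=\int u(t,x+\delta+\zeta,w)\rho(\zeta)\,d\zeta .
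\]
By Lemma \ref{est}, $0\le\bar u-u\le C\delta$ and $|\bar u_{xx}|\le\|u_x\|_\infty\|\rho'\|_{L^1}\le C/\delta$.

Fix $x\in[0,1/\delta]$ and a control $(\gamma,a)$. For $y\in[x+2\delta,x+3\delta]$ we have $\beta(y)=y$ and $\psi(y)=1$. So \eqref{rich} and \eqref{Id} give
\begin{gather*}
H_\delta(y,P,A)\ge H(x,P,A;\gamma,a)\quad\text{for }P\ge0,\\
I_\delta u(t,y)\ge Iu(t,x)-2M\delta\ge I\bar u(t,x)-C\delta .
\end{gather*}
Insert these inequalities into \eqref{aux} at $y=x+\delta+\zeta$, and integrate against $\rho(\zeta)\,d\zeta$. Since $H$ is affine in $(P,A)$, we obtain
\begin{equation}\label{super}
\sL^{\gamma,a}\bar u\le C\delta-\tfrac12\sigma^2\delta^4\bar u_{xx}\le C\delta\qquad\text{for }0\le x\le1/\delta .
\end{equation}

{\it Case 1: $x\le x_\delta:=\delta^{-1/2}$.} Let $\pi$ be admissible, and let $\theta$ be the minimum of $\tau\wedge T$ and the first time at which $X\ge1/\delta$. The process $e^{-m(t-s)}(X_t^++p/m)$, stopped at $\tau$, is a nonnegative supermartingale. Therefore
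\[
\Pb\{\theta<\tau\wedge T\}\le e^{mT}(x+p/m)\delta\le C\sqrt\delta .
\]
The dividends paid after $\theta$ are at most $MT$. Thus \eqref{super} and Lemma \ref{ito} give $J(s,x,w;\pi)\le\bar u(s,x,w)+e_\lambda+C\sqrt\delta$, and the same bound holds for $V$.

{\it Case 2: $x>x_\delta$.} Starting from $x_\delta$, the constant strategy $(0,M)$ avoids ruin unless the total claims exceed $x_\delta-MT$. Hence
\[
V(s,x,w)\le\int_s^TMe^{-c(t-s)}dt\le V(s,x_\delta,w)+MT\,\Pb\{\bar Q>x_\delta-MT\}.
\]
The last probability tends to $0$ with $\delta$. We conclude by Case 1 and the monotonicity of $\bar u$ in $x$.
\end{proof}

\section{Construction of the $\e$-Optimal Strategy}

We now correct $u$ so that it becomes almost a subsolution of the equation without artificial viscosity, up to and including $x=0$. Put $\kappa:=2+C_0/p$ and
\[
\chi(x):=\kappa\delta^2\arctan(x/\delta^2),\qquad\text{so that}\qquad \chi'(x)=\frac{\kappa\delta^4}{x^2+\delta^4}.
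\]
For $x\ge0$, and since $\psi$ vanishes on $[0,\delta]$, we have
\begin{equation}\label{chi}
0\le\chi\le2\kappa\delta^2,\qquad x^2|\chi''|\le\kappa\delta^2,\qquad \psi\chi'\le\kappa\delta^2 .
\end{equation}

\begin{prop}\label{lower}
Let $v:=u^*+\chi$, where $u^*$ is a sufficiently fine mollification of $u$. Then $v$ is smooth with bounded derivatives, and on $D$:

{\rm(i)} $v\ge0$, $|v-u|\le C\delta$, and $v(T,\cdot,\cdot)\le C\delta$;

{\rm(ii)} $v_x>0$, and $v_x>1$ for $x<\delta^2$;

{\rm(iii)} $\max_{\gamma,a}\sL^{\gamma,a}v\ge-C\delta$.
\end{prop}

\begin{proof}
Let $x\ge0$. Either $\beta(x)=x$ or $\beta(x)\ge1$, so Lemma \ref{est} gives
\[
\tfrac12\sigma^2\delta^4u_{xx}\le\frac{C_0\delta^4}{\beta^2+\delta^4}\le p\chi'+C_0\delta^4 .
\]
On the other hand, $0\le\beta\le x$ and \eqref{chi} give
\begin{align*}
H_\delta(x,u_x+\chi',u_{xx}+\chi'')-H_\delta(x,u_x,u_{xx})
&\ge p\chi'-M\psi\chi'-\tfrac12\sigma^2x^2|\chi''|\\
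&\ge p\chi'-C\delta^2 .
\end{align*}
Moreover, $I(u+\chi)\ge Iu\ge I_\delta u$ by \eqref{Id}. When we substitute into \eqref{aux}, the two terms $p\chi'$ cancel. We find that $\phi:=u+\chi$ satisfies
\begin{equation}\label{sub}
\cD\phi+H_\delta(x,\phi_x,\phi_{xx})-(c+\tl)\phi+\tl I\phi\ge-C\delta\qquad\text{on }D.
\end{equation}

Mollify $u$ in $(t,x,w)$ with a nonnegative kernel which looks forward in time by less than $\delta/2$. By Theorem \ref{exist}(ii), the functions $u^*,\cD u^*,u^*_x,u^*_{xx}$ are uniformly as close as we wish to $u,\cD u,u_x,u_{xx}$ on $[0,T]\times\R^2$. Since $H_\delta$ is Lipschitz in $(P,A)$, uniformly in $x$, we can arrange that $|u^*-u|\le\delta$ and that $v$ satisfies \eqref{sub} with $C+1$ in place of $C$.

Mollification preserves the inequalities $u\ge0$, $u_x\ge0$ and $u\le M(S-t)$. With \eqref{chi} and $\kappa\ge2$, this gives (i) and (ii). Finally, $v_x\ge0$ and $0\le\beta(x)\le x$, so \eqref{rich} yields $H_\delta(x,v_x,v_{xx})\le\max_{\gamma,a}H(x,v_x,v_{xx};\gamma,a)$. This proves (iii).
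\end{proof}

Define $\Xi$ from $v$ by \eqref{fb}. If $\mu>r$, define $\Gamma$ by \eqref{fb} as well. If $\mu\le r$, let $\Gamma$ be the function constructed in Lemma \ref{app}. The closed-loop system is
\begin{equation}\label{cl}
dX_t=(p+r_\Gamma X_t-\Xi)\,dt+\sigma\Gamma X_t\,dB_t-dQ_t,\qquad X_s=x,\quad W_s=w,
\end{equation}
where $\Gamma$ and $\Xi$ are evaluated at $(t,X_t,W_t)$. We can now state the main result.

\begin{thm}\label{main}
Let Assumption \ref{A} hold, let $\e>0$, and choose $\tl$ so that $e_\lambda\le\e/2$. For all sufficiently small $\delta$, the following hold simultaneously for all $(s,x,w)\in D$.

{\rm(i)} The system \eqref{cl} has a pathwise unique strong solution up to $\tau\wedge T$.

{\rm(ii)} The strategy $\pi^*_t:=(\Gamma,\Xi)(t,X_t,W_t)\one_{\{t<\tau\}}$ is admissible, and
\[
v(s,x,w)-\e\le J(s,x,w;\pi^*)\le V(s,x,w)\le v(s,x,w)+\e .
\]
\end{thm}

Taking $\e=1/k$, we obtain smooth functions $V^k$ and feedback strategies $\pi^k$ such that $V^k\to V$ and $J(\cdot\,;\pi^k)-V^k\to0$, both uniformly on $D$. By Proposition \ref{lower}(i), the corresponding classical solutions of \eqref{aux} also converge uniformly to $V$.

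\section{Strong Well-posedness of the Closed-loop System}

Part (i) of Theorem \ref{main} depends only on a few properties of the feedback.

\begin{thm}\label{wp}
Let $\Gamma:D\to(0,1]$ and $\Xi:D\to[0,M]$ be Borel functions. Assume that on each bounded subset of $D$ the function $\Gamma$ is bounded away from $0$ and is Lipschitz in $x$, uniformly in $(t,w)$. Assume also that $\Xi=0$ for $x<x_*$, where $x_*>0$. Then, for every initial state in $D$, the system \eqref{cl} has a pathwise unique strong solution up to $\tau\wedge T$. Moreover, $X_\tau<0$ on $\{\tau\le T\}$.
\end{thm}

We use the Yamada--Watanabe theorem in the form given by Kallenberg \cite{Ka}. Suppose that weak existence and pathwise uniqueness hold for an It\^o equation from every deterministic starting point. Then there is a Borel map $\Phi$ such that, for any initial value $Y_0$ independent of $B$, the process $\Phi(Y_0,B)$ is a strong solution, and every solution is of this form.

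\begin{proof}
Extend $\Gamma$ and $\Xi$ to $\R^3$ by composing them with the nearest-point projection onto $D$. Consider first the equation without claims,
\begin{equation}\label{Y}
dY_t=(p+r_\Gamma Y_t-\Xi)\,dt+\sigma\Gamma Y_t\,dB_t,\qquad Y_s=y,
\end{equation}
with coefficients evaluated at $(t,Y_t,w+t-s)$, on an arbitrary bounded time interval $[s,t_1]$.

{\it Step 1: weak existence and uniqueness in law.} If $\Xi$ is deleted, the coefficients are locally Lipschitz in $y$ and of linear growth, so there is a unique strong solution $Y^0$. It satisfies
\[
Y^0_t=\mathcal E_t\Big(y+p\int_s^t\mathcal E_{t'}^{-1}\,dt'\Big),
\]
where $\mathcal E>0$ is the stochastic exponential of $\int(r_\Gamma\,dt+\sigma\Gamma\,dB)$. In particular, $Y^0\ge0$ if $y\ge0$.

The function $\vartheta(t,y,w):=\Xi/(\sigma\Gamma y)$, taken to be $0$ where $\Xi=0$, is locally bounded. Let $L$ be the stochastic exponential of $-\int\vartheta\,dB$ along $Y^0$. Let $\theta_n$ be the exit time from $(-n,n)$, capped at $t_1$. By Girsanov's theorem, $Y^0$ solves \eqref{Y} up to $\theta_n$ under the measure $L_{\theta_n}\cdot\Pb$. Linear growth then gives $\E[L_{\theta_n};\theta_n<t_1]\to0$, whence $\E L_{t_1}=1$. So $Y^0$ is a weak solution under $L_{t_1}\cdot\Pb$.

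The reverse change of measure shows that any solution of \eqref{Y}, stopped at $\theta_n$, has the same law as this one. Hence uniqueness in law holds. By absolute continuity, every solution with $y\ge0$ stays nonnegative.

{\it Step 2: pathwise uniqueness.} Let $Y$ and $Y'$ be solutions with the same Brownian motion and starting point, and put $\Delta:=Y-Y'$. By the local Lipschitz property, $d\langle\Delta\rangle_t\le K\Delta_t^2\,dt$ for a finite random constant $K$. The local time of $\Delta$ at $0$ is therefore
\[
\lim_{\eta\downarrow0}\frac1\eta\int_s^t\one_{\{0\le\Delta<\eta\}}\,d\langle\Delta\rangle=0 .
\]
Tanaka's formula gives $d(Y\vee Y')=\one_{\{\Delta>0\}}dY+\one_{\{\Delta\le0\}}dY'$, so $Y\vee Y'$ also solves \eqref{Y}. By Step 1 it has the same law as $Y$ and as $Y'$. Since it dominates both, $Y=Y'$.

{\it Step 3: the claims.} The Yamada--Watanabe theorem, applied to the state $(t,Y_t,w+t-s)$, provides a measurable solution map $\Phi$. Follow it until the first claim. Subtract that claim, and if the result is nonnegative, restart $\Phi$ there with age $0$. There are finitely many claims, so this defines a strong solution of \eqref{cl} up to $\tau\wedge T$. By Step 1, ruin can occur only through a claim which makes $X$ strictly negative.

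For uniqueness, take any solution of \eqref{cl} on an interval between claims. Continue it past the end of that interval by $\Phi$, ignoring the claim. The result solves \eqref{Y}, and so is given by $\Phi$. Induction over the claims completes the proof.
\end{proof}

By Proposition \ref{lower}(ii), our $\Xi$ vanishes for $x<\delta^2$. For $\mu>r$, the function $\Gamma$ in \eqref{fb} is positive and locally Lipschitz, because $v$ is smooth and $v_x>0$ on the closed set $D$. For $\mu\le r$, the required properties are part of Lemma \ref{app}. This proves Theorem \ref{main}(i), and shows that $\pi^*$ is admissible.

\section{Verification of the $\e$-Optimality}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
If $\mu>r$, put $\phi:=v$. The function $\Xi$ maximizes $a(1-v_x)$ over $[0,M]$, and $\Gamma$ maximizes
\begin{equation}\label{q}
q(t,x,w;\gamma):=\tfrac12\sigma^2\gamma^2x^2v_{xx}+(\mu-r)\gamma xv_x
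\end{equation}
over $[0,1]$. These are the only terms of $\sL^{\gamma,a}v$ which involve the control. Proposition \ref{lower}(iii) therefore gives
\[
\sL^{\Gamma,\Xi}\phi\ge-C\delta\qquad\text{on }D.
\]
If $\mu\le r$, the same inequality holds for the function $\phi:=v+\xi$ of Lemma \ref{app}. In either case $v\le\phi\le v+\delta$, so that $0\le\phi\le M(T+1)$ on $D$ for small $\delta$.

Apply Lemma \ref{ito} to $\phi$ and $\pi^*$, with $\theta=\tau\wedge T$. On $\{\tau\le T\}$ the terminal term vanishes, by Theorem \ref{wp}. On $\{\tau>T\}$ it is at most $C\delta$, by Proposition \ref{lower}(i). Together with Proposition \ref{upper} and $|v-u|\le C\delta$, this gives
\[
v-e_\lambda-C\delta\le J(\cdot\,;\pi^*)\le V\le v+e_\lambda+o(1),
\]
uniformly on $D$. Since $e_\lambda\le\e/2$, the assertion follows for all small $\delta$.
\end{proof}

\section{Appendix}

When $\mu\le r$, the maximizer of \eqref{q} can jump between $0$ and $1$. We replace it by a Lipschitz function which is nearly maximizing outside thin strips. The loss inside the strips is offset by adding convexity to the test function.

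\begin{lem}\label{app}
There are a function $\Gamma$ satisfying the hypotheses of Theorem \ref{wp}, and a smooth function $\xi=\xi(x)$ with $0\le\xi\le\delta$, such that $\sL^{\Gamma,\Xi}(v+\xi)\ge-C\delta$ on $D$.
\end{lem}

\begin{proof}
The function $q$ is uniformly continuous on bounded sets. So we can choose points $0=x_0<x_1<\cdots\uparrow\infty$ and Borel functions $\gamma_j(t,w)$, each taking finitely many values in $(0,1]$, such that $\gamma_j$ maximizes $q$ to within $\delta$ for all $x\in[x_j,x_{j+1}]$.

For $j\ge1$ let $E_j:=[x_j,x_j+h_j]$, where $h_j>0$ is small. Put $\Gamma:=\gamma_j$ on $[x_j,x_{j+1}]$, except on $E_j$, where $\Gamma$ passes linearly in $x$ from $\gamma_{j-1}$ to $\gamma_j$. This function satisfies the hypotheses of Theorem \ref{wp}. On $E_j$, both an upper bound for $|q|$ and a positive lower bound for $\Gamma x$ can be chosen independently of $h_j$. Hence there is $k_j>0$, independent of $h_j$, with
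\[
\tfrac12\sigma^2\Gamma^2x^2k_j\ge\max_\gamma q(\,\cdot\,;\gamma)-q(\,\cdot\,;\Gamma)\qquad\text{for }x\in E_j .
\]

Choose a smooth $b_j\ge0$ supported in $[x_j-h_j,(x_j+x_{j+1})/2]$ as follows. It rises on $[x_j-h_j,x_j+2h_j]$ with slope at most $k_j$, and with slope exactly $k_j$ on $E_j$. It then descends to $0$. Its height is at most $3k_jh_j$, and its downward slope can be taken to be $O(h_j)$ for fixed $j$. If the $h_j$ are small enough, the supports are disjoint subsets of $(0,\infty)$, and
\[
b_j\le\delta,\qquad \int b_j\le2^{-j}\delta,\qquad x^2b_j'\ge-\delta .
\]
Put $\xi(x):=\int_{-\infty}^x\sum_{j\ge1}b_j$. Then $0\le\xi\le\delta$ and $0\le\xi'\le\delta$. Both on and off the strips we have
\[
q(\,\cdot\,;\Gamma)+\tfrac12\sigma^2\Gamma^2x^2\xi''\ge\max_\gamma q(\,\cdot\,;\gamma)-C\delta .
\]
The other terms contributed by $\xi$ satisfy $(p+r_\Gamma x-\Xi)\xi'-(c+\tl)\xi+\tl I\xi\ge-C\delta$. Since $\Xi$ maximizes $a(1-v_x)$, the lemma follows from Proposition \ref{lower}(iii).
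\end{proof}

\end{document}
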